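# Hilbert schemes of three or more codimension two linear subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Coskun and Nollet proved that the Hilbert component of a pair of codimension two linear subspaces of $\mathbb P^n$ is smooth. We treat any number $r$ of subspaces: for every $n\ge3$, the component is smooth if and only if $r\le 3$. For $r=3$ we identify it with an explicit blow-up, list the subschemes it parameterizes, and compute its nef cone. We also decide smoothness for any number of skew lines in $\mathbb P^n$.

## 1. Introduction

We work over $\mathbb C$. Put $W=H^0(\mathbb P^n,\mathcal O(1))$, $S=\operatorname{Sym}W$ and $G=\operatorname{Gr}(2,W)$. Let $H_{r,n}$ be the reduced irreducible component of the Hilbert scheme whose general point is a union of $r$ general codimension two linear subspaces.

**Previous results.** Chen, Coskun and Nollet [CCN, Theorem 1.1] proved that $H_{2,n}$ is smooth and isomorphic to $\operatorname{Bl}_\Delta\operatorname{Sym}^2G=\operatorname{Hilb}^2(G)$, and they classified its points. The strongest extension is due to Ramkumar [R]. For a pair of linear spaces of arbitrary dimensions, he proved smoothness, gave a blow-up description, classified the subschemes and computed the nef and effective cones. The later papers [AG, Z] also concern pairs.

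For more subspaces, $H_{r,2}$ is smooth by Fogarty [Fo], and Nollet [N] described the Hilbert schemes of locally Cohen–Macaulay space curves of degree three. To my knowledge, smoothness of $H_{r,n}$ for $r,n\ge3$ had not been decided, even for three skew lines in $\mathbb P^3$.

**New results.** Let $n\ge 3$. The variety $M=\operatorname{Hilb}^3(G)$ is smooth and irreducible of dimension $6n-6$. Consider two irreducible closed subvarieties of $M$.

- $\Gamma_1$ consists of the schemes contained in a plane $\operatorname{Gr}(2,P)$, where $P\subset W$ has dimension $3$.
- $\Gamma_2$ consists of the first-order neighbourhoods of a point in a plane $\{U: L\subset U\subset P'\}$, where $\dim L=1$ and $\dim P'=4$.

They are disjoint, and $\Gamma_2$ is a single $GL(W)$-orbit. Let $\pi:\widetilde M\to M$ be the blow-up of $\Gamma_1\sqcup\Gamma_2$, with exceptional divisors $E_1,E_2$. Define classes $h,\delta$ on $M$ by $c_1(\mathcal O_G(d)^{[3]})=dh-\delta$, where $\mathcal O_G(d)^{[3]}$ is the tautological rank three bundle.

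In §3.1 we attach to each $Z\in M$ an explicit space of cubics $N_Z$. For a reduced scheme $Z=\{U_1,U_2,U_3\}$ it is the product $U_1U_2U_3$.

**Theorem A.** *Let $n\ge3$.*

1. *The centres $\Gamma_1,\Gamma_2$ are smooth, of codimensions $3n-6$ and $2n+1$, and $H_{3,n}\cong\widetilde M$. In particular, $H_{3,n}$ is smooth.*

2. *The points of $H_{3,n}$ are exactly the schemes defined by the following ideals.*

   - *(I) Outside $E_1\cup E_2$: the ideals $N_ZS$ with $Z\notin\Gamma_1\cup\Gamma_2$.*
   - *(II) On $E_1$: the ideals $K_{\ge3}S+(F)$. Here $W=P\oplus T$ with $\dim P=3$, the ideal $K\subset \operatorname{Sym}P$ is the saturated ideal of a length three subscheme of $\mathbb P^2$, and $0\ne F\in K_2\otimes T$.*
   - *(III) On $E_2$: the ideals $(x,y)^3+x(x,y)(z,w)+(xC+y^2Q)$. Here $x,y,z,w,x_5,\dots$ is a basis of $W$, $C$ is a cubic form in $z,w$, $Q\in\langle z,w\rangle\cdot\langle z,w,x_5,\dots\rangle$, and $(C,Q)\neq(0,0)$.*

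3. *The nef cone of $H_{3,n}$ is the simplicial cone spanned by the base-point-free classes*
$$h,\qquad 2h-\delta,\qquad h-\delta-E_1,\qquad 2h-\delta-E_2.$$

**Theorem B.** *If $n\ge3$ and $r\ge4$, then $H_{r,n}$ is singular. Thus, for $n\ge 3$, the component $H_{r,n}$ is smooth if and only if $r\le3$.*

Ramkumar's smoothness theorem does not extend to arbitrary triples.

**Theorem C.** *Consider a general union of linear subspaces of codimension at least two in $\mathbb P^n$. Suppose three of them have dimensions $d_1,d_2,d_3\ge1$ with $d_1+d_2+d_3<n$. Then its Hilbert component is singular.*

Combined with [CCN, Corollary 2.8], these theorems show that *for $n\ge3$, the component of $r$ skew lines in $\mathbb P^n$ is smooth if and only if $r\le2$ or $(r,n)=(3,3)$.*

We do not determine which other components meet $H_{3,n}$, or whether it is a Mori dream space.

The proof of Theorem A uses the standard reduction to Borel-fixed points, as does [R]. It comes down to first-order computations at three points of $M$. Theorems B and C are proved using $\mathbb C^*$-actions.

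## 2. Preliminaries

Let $X=\bigcup\Lambda_i$ be a general union of linear subspaces of codimension at least two. The sheaf $\mathcal Hom(\mathcal I_X,\mathcal O_{\Lambda_i})$ is torsion-free on $\Lambda_i$, and it agrees with the normal bundle of $\Lambda_i$ outside codimension two. Since $\mathcal O_X\subset\bigoplus\mathcal O_{\Lambda_i}$, we get $h^0(\mathcal N_X)\le\sum h^0(\mathcal N_{\Lambda_i})$. So these unions are indeed dense in a component of the Hilbert scheme.

Now let $X$ consist of $r$ subspaces of codimension two, and let $\chi_{r,n}$ be its Hilbert polynomial. The subspaces through any point are cut out by disjoint sets of local coordinates. So $\mathcal I_X$ is resolved by a tensor product of $r$ complexes $\mathcal O(-2)\to\mathcal O(-1)^2$. Hence a homogeneous ideal defines a scheme with Hilbert polynomial $\chi_{r,n}$ exactly when its Hilbert series differs by a polynomial from
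$$\frac{\tau^r(2-\tau)^r}{(1-\tau)^{n+1}}.\tag{1}$$

We use a theorem of Conca and Herzog [CH, §3]: a product of $r$ ideals generated by linear forms has regularity $r$. In particular:

**(CH)** If $X$ is a union of $r$ pairwise disjoint linear spaces, the product of their ideals is $(I_X)_{\ge r}$.

**Lemma 1.** *Let $V$ be a variety, and let $\mathcal I\subset\mathcal O_V\otimes S$ be an ideal generated by finitely many forms. Write $I_v\subset S$ for its image at $v$. Suppose that for general $v$, the ideal $I_v$ vanishes on a scheme $X_v$ with Hilbert polynomial $\chi$. Suppose also that $S/I_{v_0}$ has Hilbert polynomial $\chi$.*

*Then near $v_0$, the ideal $\mathcal I$ defines a flat family with general fibre $X_v$. If $\xi\in T_{v_0}V$ maps to zero in the Hilbert scheme, then $\partial_\xi f\in I_{v_0}^{\rm sat}$ for every form $f$ in $\mathcal I$.*

*Proof.* For $d\gg0$, the module $((\mathcal O_V\otimes S)/\mathcal I)_d$ has $\chi(d)$ generators at $v_0$ and generic rank at least $\chi(d)$. So it is free at $v_0$. The family is therefore flat at all points over $v_0$, and by properness it is flat over a neighbourhood. Its general fibre contains $X_v$ and has the same Hilbert polynomial, so it equals $X_v$.

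For the last claim, $f(v_0)+\epsilon\,\partial_\xi f$ vanishes on the first-order deformation given by $\xi$, and this deformation is trivial. ∎

**Lemma 2.**

*(a) Let $W=P\oplus T$ with $\dim P=r\ge3$ and $T\ne0$. Let $K\subset\operatorname{Sym}P$ be a homogeneous ideal whose quotient has dimension $\chi_{r,r-1}(d)$ in each degree $d\ge r$. Let $0\ne F\in K_{r-1}\otimes T$. Then $I=K_{\ge r}S+(F)$ has Hilbert series (1) and is saturated in degrees $\ge r$.*

*(b) The ideals of types (II) and (III) have Hilbert series (1) with $r=3$, and are saturated in degrees $\ge3$.*

*Proof.* (a) The Hilbert series of $K_{\ge r}$ is
$$\frac{\tau^r(2-\tau)^r}{(1-\tau)^r}-\tau^r=\tau^r\sum_{j\ge1}\binom rj(1-\tau)^{-j}.$$
Indeed, the coefficients of both series are polynomial in $d$ for $d\ge r$, and they agree for $d\gg0$.

Since $PF\subset K_{\ge r}S$, the module $I/K_{\ge r}S$ is free over $\operatorname{Sym}T$ on the generator $F$. Adding its Hilbert series to that of $K_{\ge r}S$ gives (1).

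Over $\operatorname{Sym}T$, the module $S/I$ is the direct sum of a free module and $(K_{r-1}\otimes\operatorname{Sym}T)/(F)$. The latter has projective dimension one, so it has positive depth if $\dim T\ge2$. If $\dim T=1$, its torsion lies in degree $r-1$. This proves the saturation claim.

(b) Type (II) is a case of (a). For type (III), put $F=xC+y^2Q$, $R=\mathbb C[z,w,x_5,\dots]$ and $\bar R=R/(z,w)$. Both $xF$ and $yF$ lie in $(x,y)^3+x(x,y)(z,w)$. Thus, as an $R$-module,
$$S/I=R\oplus Ry\oplus\frac{Rx\oplus Ry^2}{RF}\oplus\bar Rx^2\oplus\bar Rxy .$$
The Hilbert series follows from the identity
$$(1+2\tau+\tau^2-\tau^4)(1-\tau)^2+2\tau^2(1-\tau)^4=1-\tau^3(2-\tau)^3.$$
Since $\dim R\geq2$, all summands have positive depth, except the last two when $n=3$. Those two are then concentrated in degree two. ∎

## 3. Proof of Theorem A(1) and (2)

### 3.1. Eight cubics

Let $Z\in M$ and $A=H^0(\mathcal O_Z)$. The tautological subbundle of $G$ restricts to a free $A$-module with a basis $u,v\in A\otimes W$.

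The algebra $A\otimes S$ is free of rank three over $S$. It has a trace, a norm, and a quadratic adjoint
$$f^\#=f^2-\operatorname{Tr}(f)f+\tfrac12\big(\operatorname{Tr}(f)^2-\operatorname{Tr}(f^2)\big).$$
For $A=\mathbb C^3$ we have $(f_1,f_2,f_3)^\#=(f_2f_3,f_1f_3,f_1f_2)$.

Let $N_Z\subset S_3$ be spanned by the following *eight cubics*: $\operatorname{Nm}(u)$, $\operatorname{Nm}(v)$, and the coefficients of $u^\#v$ and $uv^\#$ in a basis of $A$. This construction is modelled on the norm of a module [Fe]. For reduced $Z$ it gives $U_1U_2U_3$.

The space $N_Z$ does not depend on the basis $u,v$. It is clearly unchanged when $u,v$ are swapped or multiplied by units of $A$. For $\gamma\in A$, with the bilinear product $f\times g=(f+g)^\#-f^\#-g^\#$, we have
$$\begin{aligned}
\operatorname{Nm}(u+\gamma v)&=\operatorname{Nm}u+\operatorname{Tr}(\gamma u^\#v)+\operatorname{Tr}(\gamma^\#uv^\#)+\operatorname{Nm}\gamma\operatorname{Nm}v,\\
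(u+\gamma v)^\#v&=u^\#v+\gamma\times(uv^\#)+\gamma^\#\operatorname{Nm}v,\\
(u+\gamma v)v^\#&=uv^\#+\gamma\operatorname{Nm}v.
\end{aligned}$$
These identities are immediate for $A=\mathbb C^3$ and follow in general by specialization. The operations just considered generate $GL_2(A)$.

### 3.2. Borel-fixed points and charts

Fix an ordered basis $x,y,z,w,x_5,\dots,x_{n+1}$ of $W$. Let $B\subset GL(W)$ be the Borel subgroup preserving $\langle x\rangle\subset\langle x,y\rangle\subset\cdots$. Put
$$W'=\langle z,w,x_5,\dots\rangle,\qquad T=\langle w,x_5,\dots\rangle,\qquad W''=\langle x_5,\dots\rangle.$$
We repeatedly use Borel's theorem that a nonempty projective $B$-scheme has a fixed point.

The Plücker span of a $B$-fixed $Z\in M$ is a $B$-stable line or plane. So it is one of
$$\langle x\wedge y,x\wedge z\rangle,\quad \langle x\wedge y,x\wedge z,y\wedge z\rangle,\quad\langle x\wedge y,x\wedge z,x\wedge w\rangle.$$
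Each lies in $G$, and $B$ acts on each through a full Borel subgroup. Hence $Z$ is the triple point in the line or the first-order neighbourhood of a point in one of the planes. The fixed points are therefore:

- $Z_0$: $A=\mathbb C[s]/(s^3)$, $u=x$, $v=y+zs$.
- $Z_1$: $A=\mathbb C[s,t]/(s,t)^2$, $u=x+zs$, $v=y+zt$.
- $Z_2$: $A=\mathbb C[s,t]/(s,t)^2$, $u=x$, $v=y+zs+wt$.

We have $Z_0,Z_1\in\Gamma_1$ and $Z_2\in\Gamma_2$.

Near $\langle x,y\rangle$, the Grassmannian is the affine space $\{\langle x+f,y+g\rangle: f,g\in W'\}$. For $Z$ near $Z_0$, the algebra $A$ is generated by one coordinate $s$ of this space, translated to have trace zero. Then $s^3=ps+q$. We put $t=s^2-2p/3$, which also has trace zero.

For $Z$ near $Z_1$ or $Z_2$, the algebra $A$ has a basis $1,s,t$, where $s,t$ are two coordinates translated to have trace zero. By Miranda's description of cubic algebras [M],
$$\begin{aligned}
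s^2&=\kappa_1s+\kappa_0t+2(\kappa_1^2-\kappa_0\kappa_2),\\
st&=-\kappa_2s-\kappa_1t+(\kappa_0\kappa_3-\kappa_1\kappa_2),\\
t^2&=\kappa_3s+\kappa_2t+2(\kappa_2^2-\kappa_1\kappa_3),
\end{aligned}\tag{2}$$
where $\kappa\in\mathbb C^4$ is arbitrary.

In each case, the structure constants, the translations, and the expansions of the other coordinates in $1,s,t$ are free coordinates on an open subset of $M$. At $Z_0$ and $Z_2$ we also subtract from $u$ the scalar multiple of $v$ that removes the term $zs$. This gives the following charts. In all three, $\hat y\in y+W'$.

**Chart at $Z_0$.**
$$u=\hat x+as+(\mu\hat z+c)t,\qquad v=\hat y+\hat zs+bt,$$
with $\hat x\in x+\mathbb Cy+W'$, $\hat z\in z+T$, $a,b,c\in T$ and $\mu,p,q\in\mathbb C$.

**Chart at $Z_1$.**
$$u=\hat x+\hat zs+at,\qquad v=\hat y+bs+(\hat z+c)t,$$
with $\hat x\in x+W'$, $\hat z\in z+T$, $a,b,c\in T$ and $\kappa\in\mathbb C^4$.

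**Chart at $Z_2$.**
$$u=\hat x+as+bt,\qquad v=\hat y+\hat zs+\hat wt,$$
with $\hat x\in x+\mathbb Cy+W'$, $\hat z\in z+W''$, $\hat w\in w+W''$, $a\in T$, $b\in W'$ and $\kappa\in\mathbb C^4$.

Write $\hat x=x+\dot x$, and similarly for the other hatted letters. Each chart is then a vector space with origin $Z_i$, and we identify it with $T_{Z_i}M$.

A scheme lies in $\Gamma_1$ exactly when the coefficients of $u,v$ span a three-dimensional subspace of $W$. So in the first two charts,
$$\Gamma_1=\{a=b=c=0\}.$$
The singular locus of $\Gamma_1$ thus has no $B$-fixed point. Hence $\Gamma_1$ is smooth, of codimension $3(n-2)$.

In the third chart, $Z\in\Gamma_2$ means that $\kappa=0$ and that $Au+Av$ contains a nonzero vector of $W$. Comparing coefficients of $x$, $y$ and $zs$ shows that this vector is a scalar multiple of $u$. So
$$\Gamma_2=\{\kappa=0,\ a=b=0\},$$
which has codimension $2n+1$. It is smooth because it is an orbit.

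### 3.3. First-order expansions

The symbol $\equiv$ denotes equality modulo the square of the maximal ideal of $Z_i$ in $M$. Write $u=\hat x+\alpha$ and $v=\hat y+\beta$. Since $\operatorname{Tr}\alpha=0$,
$$u^\#=\hat x^2-\hat x\alpha+\alpha^2-\tfrac12\operatorname{Tr}(\alpha^2),\qquad \operatorname{Nm}u=\hat x^3-\tfrac12\hat x\operatorname{Tr}(\alpha^2)+\tfrac13\operatorname{Tr}(\alpha^3),$$
and likewise for $v$.

**At $Z_0$.** We have $s^2=t+2p/3$, while $st$ and $t^2$ vanish at the origin. Therefore
$$\begin{aligned}
\operatorname{Nm}u&\equiv\hat x^3,\qquad \operatorname{Nm}v\equiv\hat y^3-pyz^2+qz^3,\\
u^\#v&\equiv\hat x^2\hat y+(\hat x^2\hat z-xya)s+x(xb-yc-za-\mu yz)t,\\
uv^\#&\equiv(\hat x\hat y^2-\tfrac p3xz^2)+(y^2a-\hat x\hat y\hat z)s+\big(\hat x\hat z^2-xyb-yza+y^2(\mu z+c)\big)t .
\end{aligned}\tag{3}$$
So $N_{Z_0}=K_3$ for $K=(x,y^3)\subset\mathbb C[x,y,z]$. The $t$-coefficient of $u^\#v$ vanishes at $Z_0$. Modulo $K_3$, its linear part is
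$$F=x(xb-yc-za).\tag{4}$$

**At $Z_1$ and $Z_2$.** To first order, the constant terms in (2) vanish, and so do all triple products of $s,t$. With $\theta=\hat x\beta-\hat y\alpha$, we get
$$\operatorname{Nm}u\equiv\hat x^3,\quad u^\#v\equiv\hat x^2\hat y+(\hat x-\alpha)\theta,\quad uv^\#\equiv\hat x\hat y^2-(\hat y-\beta)\theta,\quad \operatorname{Nm}v\equiv\hat y^3.\tag{5}$$
In particular, four of the eight cubics are $\equiv\hat x^3,\hat x^2\hat y,\hat x\hat y^2,\hat y^3$.

**At $Z_1$** the other four are, up to sign,
$$\begin{aligned}
f_1&\equiv-\hat x\hat y\hat z+x^2b+(\kappa_2x+\kappa_1y)z^2,\\
f_2&\equiv\hat x^2\hat z+x(xc-ya)+(\kappa_1x+\kappa_0y)z^2,\\
f_3&\equiv-\hat y^2\hat z+xyb-(\kappa_3x+\kappa_2y)z^2,\\
f_4&\equiv\hat x\hat y\hat z+y(xc-ya)-(\kappa_2x+\kappa_1y)z^2.
\end{aligned}\tag{6}$$
So $N_{Z_1}=K_3$ for $K=(x,y)^2\subset\mathbb C[x,y,z]$. The cubic $f_1+f_4$ vanishes at $Z_1$ and has linear part
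$$F=x^2b+xyc-y^2a.\tag{7}$$

**At $Z_2$**, formula (5) gives $N_{Z_2}S=(x,y)^3+x(x,y)(z,w)$. The coefficients of $s$ and $t$ in $uv^\#$ are
$$\begin{aligned}
g_1&\equiv-\hat x\hat y\hat z+y^2a+x(\kappa_1z^2-2\kappa_2zw+\kappa_3w^2),\\
g_2&\equiv-\hat x\hat y\hat w+y^2b+x(\kappa_0z^2-2\kappa_1zw+\kappa_2w^2).
\end{aligned}\tag{8}$$
The quartic $\hat zg_2-\hat wg_1$ vanishes at $Z_2$ and has linear part
$$F=x(\kappa_0z^3-3\kappa_1z^2w+3\kappa_2zw^2-\kappa_3w^3)+y^2(zb-wa).\tag{9}$$

In all three cases, **$F$ is a linear isomorphism from the normal space of the centre at $Z_i$ onto a space of forms $\mathcal F_i$.** Here
$$\mathcal F_i=K_2\otimes T\quad(i=0,1),\qquad \mathcal F_2=x\operatorname{Sym}^3\langle z,w\rangle\oplus y^2\langle z,w\rangle W'.$$
For (9), use $\langle z,w\rangle W'=zW'\oplus wT$. Inspection of monomials gives $\mathcal F_i\cap N_{Z_i}S=0$.

### 3.4. The morphism

Let $\Phi:\widetilde M\dashrightarrow H_{3,n}$ send a general triple to its union. This map is $GL(W)$-equivariant.

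We claim that near $Z_i$, the ideal of the eight cubics contains a form $g$ that vanishes along the centre and has linear part $F$ at $Z_i$.

For $i=2$, take $g=\hat zg_2-\hat wg_1$. On $\Gamma_2$ we have exactly $g_1=-\hat x\hat y\hat z$ and $g_2=-\hat x\hat y\hat w$, so $g$ vanishes there.

For $i=0,1$, choose seven of the cubics whose values at $Z_i$ form a basis of the monomial space $K_3$. Take the cubic used in (4) or (7). Subtract a combination of the seven, with regular coefficients, so that the result $g$ contains no monomial of $K_3$. The linear part of $g$ is $F$.

Three distinct points in a plane lie on a seven-dimensional space of cubics, and reduced schemes are dense in $\Gamma_1$. So $\dim N_Z\le7$ on all of $\Gamma_1$. Along $\Gamma_1$, the cubic $g$ therefore lies in the span of the seven. That span projects isomorphically to $K_3$, so $g=0$ there. This proves the claim.

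Let $m\in\pi^{-1}(Z_i)$, and let $e$ be a local equation of the exceptional divisor. Then $g/e$ is regular near $m$. Its value at $m$ is a nonzero multiple of $F_m$, the value of $F$ on the normal direction $m$.

Let $\mathcal I$ be generated by the eight cubics and $g/e$. Off the exceptional divisor it specializes to $N_ZS$. At $m$ it specializes to
$$I_m=N_{Z_i}S+(F_m).\tag{10}$$
This ideal has type (II) for $i=0,1$ and type (III) for $i=2$. By Lemmas 1 and 2, $\Phi$ is regular near $m$ and is given there by $\mathcal I$.

The indeterminacy locus of $\Phi$ is closed and invariant, and it contains no $B$-fixed point. Hence $\Phi$ is a morphism.

### 3.5. The morphism is a closed immersion

The ideals (10) are saturated in degrees $\ge3$, and $\mathcal F_i\cap N_{Z_i}S=0$. So $\Phi(m)$ determines $F_m$ up to scale. By the last part of Lemma 1, this also holds to first order. Thus the restriction of $\Phi$ to the fibre $\pi^{-1}(Z_i)=\mathbb P(\mathcal F_i)$ is injective and has injective differential.

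Let $m$ be $B$-fixed, so that $I_m$ is $B$-stable. Then $F_m$ is a monomial, and $I_m$ is stable under replacing a variable in a monomial by an earlier one. This forces $F_m=x^2w$ for $i=0,1$, and $F_m\in\{xz^3,y^2z^2\}$ for $i=2$. Hence
$$(I_m)_3=\langle x^3,x^2y,xy^2,y^3,x^2z,xyz,x^2w\rangle\oplus
\begin{cases}\mathbb C\,xz^2&i=0,\\ \mathbb C\,y^2z&i=1,\\ \mathbb C\,xyw&i=2.\end{cases}\tag{11}$$
In particular, distinct $B$-fixed points have distinct images.

Suppose $d\Phi_m(\xi)=0$. By Lemma 1, the derivatives of the eight cubics in the direction $d\pi(\xi)$ lie in the monomial space (11). We show that every coordinate of $d\pi(\xi)$ vanishes.

**Case $i=0$.** Use (3). The derivative of $\operatorname{Nm}v$ is $3y^2\dot y-pyz^2+qz^3$, so $\dot y=0$ and $p=q=0$. The coefficient of $1$ in $uv^\#$ then gives $\dot x=\lambda y$ for a scalar $\lambda$. The derivative of its $t$-coefficient is
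$$\lambda yz^2+2xz\dot z-xyb-yza+\mu y^2z+y^2c .$$
These six terms involve disjoint sets of monomials, none of which lies in (11). So $\lambda,\dot z,b,a,\mu,c$ all vanish.

**Case $i=1$.** The cubics $\hat y^3$ and $\hat x\hat y^2$ give $\dot y=\nu z$ and $\dot x=\lambda z$ for scalars $\nu,\lambda$. The coefficients of $xz^2$ and $yz^2$ in $f_1,f_2,f_3$ give
$$\kappa_2=\nu,\quad\kappa_1=\lambda,\qquad\kappa_1=-2\lambda,\quad\kappa_0=0,\qquad\kappa_3=0,\quad\kappa_2=-2\nu.$$
So $\lambda=\nu=0$ and $\kappa=0$. The derivative of $f_3$ is now $-y^2\dot z+xyb$, so $\dot z=b=0$. That of $f_4$ is $xyc-y^2a$, so $a=c=0$.

**Case $i=2$.** The cubics $\hat y^3$ and $\hat x\hat y^2$ give $\dot y=0$ and $\dot x=\lambda y$. The derivative of $g_1$ is
$$y^2(a-\lambda z)-xy\dot z+x(\kappa_1z^2-2\kappa_2zw+\kappa_3w^2).$$
Since $a\in T$ and $\dot z\in W''$, all of $\lambda,a,\dot z,\kappa_1,\kappa_2,\kappa_3$ vanish. Then $g_2$ gives $b=\dot w=0$ and $\kappa_0=0$.

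So $\xi$ is tangent to the fibre $\pi^{-1}(Z_i)$, and therefore $\xi=0$. The ramification locus of $\Phi$ has no $B$-fixed point, so it is empty.

It follows that the diagonal is open in $\widetilde M\times_{H_{3,n}}\widetilde M$. Its complement is a projective $B$-scheme without fixed points, so it too is empty. Thus $\Phi$ is a proper monomorphism, and hence a closed immersion. It is dominant, so it is an isomorphism. This proves A(1).

### 3.6. The ideals

Let $m\notin E_1\cup E_2$. Its orbit closure contains a $B$-fixed point, so a translate of $m$ lies in one of the neighbourhoods of §3.4. Hence $\Phi(m)$ is defined by $N_{\pi(m)}S$. This is type (I).

The divisor $E_2$ is the union of the translates of $\pi^{-1}(Z_2)$. By (10), it parameterizes exactly the ideals of type (III).

An ideal of type (II) depends only on $P$, $K$ and $[F]\in\mathbb P(K_2\otimes W/P)$, and always $\dim K_2=3$. These data form an irreducible projective variety $\mathcal E$ of dimension $6n-7$. By Lemma 2, it maps to the Hilbert scheme.

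For $a,b,c\in T$, not all zero, consider the triple
$$\langle y,z+\epsilon a\rangle,\qquad\langle z,x+\epsilon b\rangle,\qquad\langle x,y+\epsilon c\rangle.$$
Its product contains $(z+\epsilon a)(x+\epsilon b)(y+\epsilon c)-xyz$. So the limit ideal as $\epsilon\to0$ contains $F=xya+yzb+zxc$. By (CH) it also contains $K_{\ge3}$, where $K=(xy,yz,zx)$. By Lemma 2, the limit is the scheme of type (II) with these data.

Thus a dense open subset of $\mathcal E$ maps into $\Phi(E_1)$. It does so injectively, since the support determines $P$ and $K$, and the cubics then determine $[F]$. As $E_1$ is irreducible of dimension $6n-7$, the image of $\mathcal E$ equals $\Phi(E_1)$. This proves A(2). ∎

## 4. Proof of Theorem A(3)

Call the four classes $D_1,\dots,D_4$, in the order listed. The class $D_1=h$ is base-point-free, by taking norms of sections of $\mathcal O_G(1)$. Three sections of $\mathcal O_G(d)$ have a determinant, written $[\cdot,\cdot,\cdot]$, which is a section of $dh-\delta$. Every length three scheme imposes independent conditions on quadrics, so $D_2$ is base-point-free.

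Number $x,y,z,w$ as $1,2,3,4$, and let $p_{ij}$ be the Plücker coordinates. Put
$$\sigma_1=[p_{12},p_{13},p_{14}],\quad \sigma_2=[p_{12}^2,p_{12}p_{13},p_{13}^2],\quad\sigma_3=[p_{12}^2,p_{12}p_{13},p_{12}p_{23}].$$
Write $b_z,b_w$ for the coefficients of $z,w$ in $b$. Up to sign, these sections have the following values in the charts.

| Chart | Values |
|---|---|
| $Z_0$ | $\sigma_1=b_w$, $\sigma_2=1$ |
| $Z_1$ | $\sigma_1=b_w$, $\sigma_3=1$ |
| $Z_2$ | $\sigma_1=1$, $\sigma_2=\kappa_0$, $\sigma_3=b_z$ |

So $\sigma_1$ vanishes on $\Gamma_1$ and gives a section of $D_3$. Likewise $\sigma_2,\sigma_3$ give sections of $D_4$.

The $B$-fixed normal directions $x^2w$, $xz^3$ and $y^2z^2$ have $b_w\ne0$, $\kappa_0\ne0$ and $b_z\neq0$, respectively. So neither $|D_3|$ nor $|D_4|$ has a $B$-fixed base point, and both are base-point-free.

The variety $M$ has Picard number two, so $\widetilde M$ has Picard number four. It remains to find, for each $i$, a curve on which $D_i$ is positive and the other $D_j$ have degree zero.

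- For $D_3$ and $D_4$, take lines in fibres of $E_1\to\Gamma_1$ and $E_2\to\Gamma_2$.
- For $D_2$, take the pencil with $A=\mathbb C[s,t]/(s,t)^2$, $u=x+\lambda zt$ and $v=y+zs+\nu wt$, where $[\lambda:\nu]\in\mathbb P^1$. It is a pencil of tangent planes at one point of $G$, so $h$ has degree $0$ and $-\delta$ has degree $1$. It meets both centres and lies in neither. On its strict transform, $D_3$ and $D_4$ therefore have degree at most $0$, and by nefness exactly $0$.
- For $D_1$, take the orbit under $SL(\langle y,z\rangle)$ of the $B$-fixed point over $Z_0$. This is a $\mathbb P^1$ on which $h$ is positive. At that point, $D_2,D_3,D_4$ are generated by $\sigma_2,\sigma_1,\sigma_2$, respectively. These sections are invariant under the diagonal torus of $SL(\langle y,z\rangle)$, so the three degrees are zero. ∎

## 5. The singular cases

### 5.1. Two lemmas

Let $H$ be the component of a general union of linear subspaces of codimension at least two.

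**Lemma 3.** *Let $H'$ be the component obtained by adding one more subspace of codimension at least two. If $H'$ is smooth, then $H$ is smooth.*

*Proof.* Fix $X_0\in H$ and a general additional subspace $\Lambda_0$. Then $\Lambda_0\not\subset X_0$, and the equations of $\Lambda_0$ form a regular sequence on $\mathcal O_{X_0}$ along $X_0\cap\Lambda_0$. Both conditions are open. They hold for all $(X,\Lambda)$ in an analytic neighbourhood $V\times V'$ of $(X_0,\Lambda_0)$.

The intersections $X\cap\Lambda$ then form a flat family. So do the unions, by the exact sequence
$$0\to\mathcal O_{X\cup\Lambda}\to\mathcal O_X\oplus\mathcal O_\Lambda\to\mathcal O_{X\cap\Lambda}\to0.$$

The resulting map $V\times V'\to H'$ is injective. Indeed, if $X\cup\Lambda=X'\cup\Lambda'$, then $\Lambda=\Lambda'$ because $\Lambda\not\subset X'$. Then $X=X'$, because they agree off $\Lambda$ and have no associated points in $\Lambda$.

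An injective holomorphic map from a reduced pure-dimensional space to a manifold of the same dimension is an open embedding. So $V$ is smooth. ∎

**Lemma 4.** *Let $\mathbb C^*$ act on $H$ through $GL(W)$. Let $\Sigma$ be an irreducible variety of fixed points, and let $o\in\Sigma$. Put $H^+(o)=\{X:\lim_{\epsilon\to0}\epsilon X=o\}$. Then*
$$\dim T_oH\ge\dim\Sigma+\dim H^+(o).$$

*Proof.* Embed an invariant affine neighbourhood of $o$ equivariantly in a representation, with $o$ at the origin. Near $o$, the variety $\Sigma$ lies in the weight zero subspace. The set $H^+(o)$ is the intersection of the neighbourhood with the positive weight subspace, and all its components contain $o$. So the two tangent spaces at $o$ are independent. ∎

### 5.2. Four lines in $\mathbb P^3$

Let $H^\circ\subset H_{4,3}$ be the locus where the Hilbert function is $4d+4$ for all $d\ge3$. Four skew lines have Hilbert function at most $4d+4$, so $H^\circ$ is open by semicontinuity.

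**Proposition 5.** *$H^\circ$ has a singular point.*

*Proof.* Let $\Pi=\{w=0\}$, and let $\mathbb C^*$ act by homotheties of $\mathbb P^3\setminus\Pi$. If a form $f$ vanishes on $X$, then $f(x,y,z,0)$ vanishes on the limit of $X$.

Let $Z=\{p_1,\dots,p_4\}\subset\Pi$ be in general position. Let $Z'\supset Z$ be a length six subscheme of $\Pi$ imposing independent conditions on cubics. The quotient of $\mathbb C[x,y,z]$ by
$$J(Z,Z')=(I_{Z'})_3+(I_Z)_{\ge4}$$
has Hilbert function $1,3,6,6,4,4,\dots$. So the cone in $\mathbb P^3$ defined by $J(Z,Z')$ has Hilbert function $4d+4$ for $d\ge3$.

Suppose the ideal of $X\in H_{4,3}$ contains

- the product of the ideals of four lines meeting $\Pi$ exactly in $Z$, and
- cubics whose restrictions to $\Pi$ span $(I_{Z'})_3$.

By (CH) and equality of Hilbert polynomials, the limit of $X$ is then the cone $J(Z,Z')$.

*A twelve-dimensional family of fixed points.* Let $Z'=Z\cup\{q_1,q_2\}$ be general. Choose skew lines $R_1,R_2$ meeting $\Pi$ in $q_1,q_2$. Let $L_i$ be the line through $p_i$ meeting both. No three points of $Z'$ are collinear, so the $L_i$ are disjoint and do not lie in $\Pi$.

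A quadric or cubic containing all the $L_i$ contains $R_1$ and $R_2$, and hence $Z'$. Since $Z'$ lies on no conic, there is no such quadric. The cubics form a space of dimension at least $20-16=4$, which therefore restricts isomorphically to $(I_{Z'})_3$.

So $J(Z,Z')\in H^\circ$. Six general points are cut out by cubics, so this ideal determines $Z$ and $Z'$. The closure $\Sigma$ of these fixed points is therefore irreducible of dimension $12$.

*A special point of $\Sigma$.* Now let $Z'$ be the union of $p_1,p_2,p_3$ and the first-order neighbourhood of $p_4$ in $\Pi$. It imposes independent conditions on cubics, and $(Z,Z')$ is a limit of general pairs. So $o=J(Z,Z')$ lies in $\Sigma\cap H^\circ$.

Choose a line $L_4\not\subset\Pi$ through $p_4$. Join three distinct points of $L_4\setminus\Pi$ to $p_1,p_2,p_3$ by lines $L_1,L_2,L_3$. These configurations depend on $2+3=5$ parameters. For each, choose $X\in H_{4,3}$ as a limit of skew quadruples approaching it. Then $X$ has support $\bigcup L_i$, and its ideal contains $\prod I_{L_i}$.

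The cubics in $I_{L_4}^2\cap I_{L_1}\cap I_{L_2}\cap I_{L_3}$ form a space of dimension at least $10-3\cdot2=4$. They vanish on $X$, because in local coordinates at each node
$$(\xi,\eta)^2\cap(\xi,\zeta)\subset(\xi,\eta)(\xi,\zeta).$$

No nonzero cubic in this space is divisible by $w$. Indeed, a quadric in $I_{L_4}^2$ is a union of two planes through $L_4$, while $L_1,L_2,L_3$ span three distinct planes with $L_4$. So these cubics restrict isomorphically to $(I_{Z'})_3$, and $X$ has limit $o$.

Lemma 4 gives $\dim T_oH_{4,3}\ge12+5>16=\dim H_{4,3}$. ∎

### 5.3. Proof of Theorem B

By Lemma 3 and Proposition 5, it suffices to treat $r=4$ and $n\ge4$. Write $W=P\oplus T$ with $\dim P=4$. Let $\mathbb C^*$ act with weight $0$ on $P$ and weight $1$ on $T$.

Regard the points of $H^\circ$ as saturated ideals $K\subset\operatorname{Sym}P$. Then $\dim K_3=4$ and $\dim K_4=15$. Let $\mathcal P\to H^\circ$ be the projective bundle with fibres $\mathbb P(K_3\otimes T)$. It is singular by Proposition 5. By Lemma 2,
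$$\iota(K,[F])=K_{\ge4}S+(F)$$
defines an injective morphism from $\mathcal P$ to the Hilbert scheme.

We claim that the limits of general points of $H_{4,n}$ form a dense subset of $\iota(\mathcal P)$. A general point consists of the graphs of maps $\phi_i:U_i\to T$, where $U_1,\dots,U_4\subset P$ define four general lines with ideal $K$. The action replaces $\phi_i$ by $\epsilon\phi_i$.

Consider the multiplication map
$$\mu_\epsilon:U_1\otimes\cdots\otimes U_4\to S_4,\qquad \textstyle\bigotimes u_i\mapsto\prod(u_i+\epsilon\phi_i(u_i)).$$
By (CH), the image of $\mu_0$ is $K_4$, and it generates $K_{\ge4}$. So $\ker\mu_0$ is spanned by one tensor $\rho$. We have
$$\mu_\epsilon(\rho)=\epsilon F(\phi)+O(\epsilon^2),$$
where $F$ is linear in $\phi=(\phi_1,\dots,\phi_4)$.

Let $Q_i$ be the quadric through the three lines other than the $i$th. Write $U_4=\langle x,y\rangle$. By (CH) there are tensors $\rho_x,\rho_y\in U_1\otimes U_2\otimes U_3$ with products $Q_4x$ and $Q_4y$. We may take $\rho=\rho_x\otimes y-\rho_y\otimes x$. Then
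$$F(0,0,0,\phi_4)=Q_4\big(x\phi_4(y)-y\phi_4(x)\big).$$
By symmetry, the image of $F$ is $\sum_iQ_iU_i\otimes T$. This equals $K_3\otimes T$, since $Q_3U_3\cap Q_4U_4=0$ and $\dim K_3=4$.

When $F(\phi)\ne0$, the limit ideal contains $K_{\ge4}$ and $F(\phi)$. By Lemma 2, the limit is $\iota(K,[F(\phi)])$. This proves the claim.

Suppose $H_{4,n}$ were smooth. By Białynicki-Birula's theorem [BB], its fixed locus would be smooth, and the limit map would make a dense open subset an affine-space bundle over one fixed component. By the claim, that component is $\overline{\iota(\mathcal P)}$. The map $\iota$ is injective, hence birational onto this smooth variety. By Zariski's Main Theorem it is an open immersion. This contradicts the singularity of $\mathcal P$. ∎

### 5.4. Proof of Theorem C

By Lemma 3 we may assume there are exactly three subspaces. Put $d=d_1+d_2+d_3$ and $k=n-d\ge1$. Write $\mathbb A^n=V_1\oplus V_2\oplus V_3\oplus V_4$, with summands of dimensions $d_1,d_2,d_3,k$. Let $x,y,z,w$ now denote vector coordinates on these summands, and let $\mathbb C^*$ act with weights $1,1,1,2$.

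Let $\mathcal V$ be the family, of dimension $d+2k$, of the unions $X$ of the projective closures of
$$\{y=0,\ z=a,\ w=\omega_1\},\quad\{z=0,\ x=b,\ w=\omega_2\},\quad\{x=0,\ y=c,\ w=0\}.$$
We consider only members in which the three subspaces are disjoint.

*The limits.* The ideal $I_0$ of $V_1\cup V_2\cup V_3$ is minimally generated by the weight two space $\mathcal Q$ with basis $y_jz_l,\ z_lx_i,\ x_iy_j,\ w_i$. Lift these elements to
$$(y_j-c_j)z_l,\qquad(z_l-a_l)x_i,\qquad(x_i-b_i)y_j,\qquad w_i.$$
The lifts are constant on each of the three affine subspaces, with values
$$(-c_ja_l,0,0),\qquad(0,-a_lb_i,0),\qquad(0,0,-b_ic_j),\qquad(\omega_{1i},\omega_{2i},0).$$
This defines a linear map $\lambda:\mathcal Q\to\mathbb C^3/\mathbb C(1,1,1)$.

If $\lambda$ is surjective, we claim that the limit of $X$ has affine ideal
$$\mathfrak mI_0+\ker\lambda,$$
where $\mathfrak m$ is the ideal of the origin.

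The limit ideal contains the top weight part of every function vanishing on $X$, so it contains $\ker\lambda$. Next let $f\in\mathcal Q$, with lift $\tilde f$, and let $\xi$ be a coordinate. Since $\xi$ is nonconstant on at most one of the subspaces, $\xi(\tilde f-\gamma)$ is locally constant on $X$ for some scalar $\gamma$. By surjectivity of $\lambda$, it agrees on $X$ with a polynomial of weight at most two. Hence $\xi f$ lies in the limit ideal.

Away from the origin, the limit is the reduced union. Comparing Hilbert polynomials, its ideal has colength two in $I_0$. So does $\mathfrak mI_0+\ker\lambda$, which proves the claim.

*The fixed family.* For general parameters, $\ker\lambda$ determines $\lambda$ up to a scalar, because the three quadratic blocks of $\mathcal Q$ map onto three fixed distinct lines. In turn, $\lambda$ determines $\omega_1,\omega_2$, and it determines $(a,b,c)$ up to sign. So these limits form an irreducible family of dimension $d+2k-1$.

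Move this family by $GL(V_1\oplus V_2\oplus V_3)$, which commutes with the action, and take the closure. We obtain an irreducible variety $\Sigma$ of fixed points with
$$\dim\Sigma=e+d+2k-1,\qquad\text{where } e=\sum d_i(d-d_i).$$

*A special point.* Take $a=0$. Let $b$ and $c$ be general multiples of fixed nonzero vectors, and let $\omega_1,\omega_2$ be general multiples of a single fixed nonzero vector. In this four-parameter family the subspaces are disjoint, $\lambda$ is surjective, and $\ker\lambda$ is constant. So all members have the same limit $o\in\Sigma$.

The translations and the shears $w\mapsto w+\ell(x,y,z)$, with $\ell$ linear, form a group of dimension $n+kd$. Its elements $g$ satisfy $\epsilon g\epsilon^{-1}\to1$, so they do not change limits. Distinct pairs $(g,X)$ with $X\in\mathcal V$ give distinct unions $gX$. Hence $\dim H^+(o)\ge n+kd+4$.

Finally,
$$\dim H=\sum(d_i+1)(n-d_i)=e+kd+n+d+2k.$$
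Lemma 4 gives $\dim T_oH\ge\dim H+3$, so $H$ is singular at $o$. ∎
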